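\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\numberwithin{equation}{section}
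\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Embedded eigenvalues beyond rank one]{Embedded eigenvalues beyond rank one and instability of Anderson localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gordon and of del Rio, Makarov and Simon, a generic rank one perturbation has no eigenvalues in its essential spectrum. This is false for perturbations of higher rank.

We show that Rellich's theorem takes its place. In an analytic family of relatively compact perturbations, at a generic value of the parameter, every eigenvalue with non-zero velocity continues analytically together with its eigenprojection, whether or not it is isolated. Nothing is assumed about the spectrum.

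We then prove that Anderson localization is unstable in two situations that the rank one theory does not reach. Almost every realization of the Anderson model on $\Z^d$ has no eigenvalues for a generic \emph{strength of disorder}. Almost every realization of the alloy-type model on $\R^d$, $d\ge2$, has no eigenvalues for a generic value of one coupling constant in its range. Where localization holds, the generic spectrum is therefore purely singular continuous.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1994 A.~Gordon \cite{G94} and, independently, R.~del Rio, N.~Makarov and B.~Simon \cite{DMS} discovered that dense point spectrum is fragile. If $A$ is self-adjoint and $K\ge0$ has rank one and cyclic range, then for all $t$ outside a meager set the operator
\begin{equation}\label{e:family}
A+tK
\end{equation}
has no eigenvalues in its essential spectrum. In particular, the localized states of the Anderson model on $\Z^d$ all disappear when the potential at one site is given a generic value, although almost every value preserves them.

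This is a theorem about angular derivatives. The eigenvalues of \eqref{e:family} are the points where a scalar Herglotz function takes the value $-1/t$ and has a finite Carath\'eodory derivative. If the set of such points fills an interval, then the spectral measure vanishes on a subinterval.

For higher rank, C.~Liaw, R.~Martin and S.~Treil \cite[Sections 7 and 8]{LMT} showed that eigenvalues correspond to angular derivatives \emph{on a subspace}. A matrix function can be regular in one direction and wild in the others, and the direction can move with the point. The scalar argument then breaks down, and a direct sum shows that its conclusion fails as well. The Aronszajn--Donoghue theorem fails for the same reason, and substitutes for it were found in \cite{LT,LMT,LST}. For instability under finite rank perturbations see Gordon's later paper \cite{G97}. The perturbation theory of embedded eigenvalues in \cite{AHS,AHM} rests on a limiting absorption principle, which is not available inside dense point spectrum.

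In Section \ref{s:Rellich} we determine which eigenvalues survive. For a relatively compact $K\ge0$ the answer is that \emph{for generic $t$ every eigenvalue of \eqref{e:family}, embedded or not, continues analytically in $t$ together with its eigenprojection}. Theorem \ref{t:Rellich} gives this for general analytic families. It yields a necessary and sufficient condition for the conclusion of \cite{G94,DMS} in any rank (Corollary \ref{c:criterion}). It also shows that a generic local change of an arbitrary bounded potential makes all eigenfunctions decay exponentially (Corollary \ref{c:decay}).

In Section \ref{s:lattice} we turn to the Anderson model $\Delta+gV_\omega$ on $\Z^d$ and vary the disorder $g$, keeping the sample fixed. This perturbation is not even relatively compact. We prove that \emph{almost surely, for generic $g$, there are no eigenvalues at all} (Theorem \ref{t:lattice}). We are not aware of an earlier result of this kind, even for $d=1$.

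Section \ref{s:continuum} treats the alloy-type model on $\R^d$, $d\ge2$, where one coupling constant gives a perturbation of infinite rank. We prove that \emph{almost surely, for a generic value of this constant in its range, there are no eigenvalues} (Theorem \ref{t:continuum}). One-dimensional operators were treated in \cite{G94}. In higher dimensions the statement is false for some deterministic potentials, see Section \ref{s:examples}. We do not treat the global disorder parameter on $\R^d$.

Both theorems on random operators use the same mechanism. If a persistent eigenvalue occurs with positive probability, then it occurs near two distant sites, and the two eigenvalues are forced to cross. This gives double eigenvalues at a set of energies of positive measure, which a uniqueness theorem rules out. Passing from real to complex energies by a uniqueness theorem is an idea used in the study of spectral multiplicity, see \cite{JL,NNS}.

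\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}
Hilbert spaces are separable, and inner products are linear in the first argument. A property holds for \emph{generic} $t$ in an interval if it fails only on a meager set. If $C$ is compact and $S_k\to S$, $S_k^*\to S^*$ strongly, then $S_kC\to SC$ and $CS_k\to CS$ in norm; we use this without comment.

If $H$ and $\wt H$ are self-adjoint with the same domain, $H\psi=\lambda\psi$ and $\wt H\wt\psi=\wt\lambda\wt\psi$, then
\begin{equation}\label{e:Green}
(\lambda-\wt\lambda)\ip{\psi}{\wt\psi}=\ip{(H-\wt H)\psi}{\wt\psi}.
\end{equation}

\subsection{Some known results}
We need the Luzin--Privalov uniqueness theorem in two forms. The second is the theorem of F.~and M.~Riesz for a Jordan domain with rectifiable boundary. See \cite{Koosis} for both.

\begin{thm}\label{t:Privalov}
Let $X\subset\R$ be a compact set of positive measure. A holomorphic function $c$ vanishes identically in each of the following cases.
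\begin{enumerate}
\item It is defined in the upper half-plane and has non-tangential limit $0$ at every point of $X$.
\item It is defined in the union of the triangles
\[
\Gamma_E=\{z:|\re z-E|<\im z<2h\},\qquad E\in X,
\]
where $\operatorname{diam}X<h$, and $|c(z)|\le C\im z$.
\end{enumerate}
\end{thm}

\emph{Unique continuation} refers to the following fact \cite[Section XIII.13]{RS}: if $\psi\in H^2(\R^d)$ satisfies $|\Delta\psi|\le C|\psi|$ and vanishes on a non-empty open set, then $\psi=0$.

To pass from absence of eigenvalues to singular continuous spectrum we use \cite{S95}: for a family of self-adjoint operators continuous in the strong resolvent sense, the parameters for which there is no absolutely continuous spectrum in a given open interval form a $G_\delta$ set.

\subsection{Stable eigenvalues}
Let $H(t)$ be self-adjoint operators with a common domain $\cD$, indexed by a metric space, such that $t\mapsto H(t)\f$ is continuous for each $\f\in\cD$. Fix vectors $f_1,\dots,f_m$, a number $\e>0$ and a compact set $L\subset\R$. Then
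\begin{equation}\label{e:closed}
\{(t,\lambda):\lambda\in L,\ \operatorname{dist}(f_j,\ker(H(t)-\lambda))\le\e\text{ for all }j\}
\end{equation}
is closed, and so is its projection to the variable $t$. Indeed, closed balls are weakly compact, and the relation $\ip{\psi}{(H(t)-\lambda)\f}=0$, $\f\in\cD$, passes to weak limits.

\begin{defn}
An eigenvalue $\lambda_0$ of $H(t_0)$ is \emph{stable} if for any vectors $\psi_1,\dots,\psi_m$ in its eigenspace there are numbers $\lambda(t)$ and vectors $\psi_j(t)\in\ker(H(t)-\lambda(t))$, defined for \emph{all} $t$ near $t_0$, such that $\lambda(t)\to\lambda_0$ and $\psi_j(t)\to\psi_j$ as $t\to t_0$.
\end{defn}

The next lemma is an instance of the generic continuity of semicontinuous set-valued maps \cite{Fort}.

\begin{lemma}\label{l:Baire}
Let $t$ range over an interval, and let $\Sigma\subset\R$ be closed. For generic $t_0$ every eigenvalue $\lambda_0$ of $H(t_0)$ is stable, and if $\lambda_0\in\Sigma$ one can take $\lambda(t)\in\Sigma$.
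\end{lemma}

\begin{proof}
Consider the projections of the sets \eqref{e:closed}, where the $f_j$ belong to a countable dense set, $\e$ is rational, and $L$ is a rational interval or its intersection with $\Sigma$. These are countably many closed sets, so a generic $t_0$ lies on the boundary of none of them. Such a $t_0$ is an interior point of each of these sets that contains it, which is the assertion.
\end{proof}

\section{Rellich theorem for embedded eigenvalues}\label{s:Rellich}

Let $A$ be self-adjoint in $\cH$, and let $\cD$ be its domain with the graph norm. Let $V$ be a holomorphic function in a complex neighborhood of an open interval $J$, with values in the compact operators $\cD\to\cH$, and symmetric on $J$. Then $H(t)=A+V(t)$ is self-adjoint on $\cD$ for $t\in J$.

\begin{thm}\label{t:Rellich}
For generic $t_0\in J$ the following holds. Let $\lambda_0$ be any eigenvalue of $H(t_0)$ and $P$ its eigenprojection. Then either $PV'(t_0)P=0$, or $P$ has finite rank and there are holomorphic functions $\lambda(t)$ and $P(t)$ in a disc about $t_0$ such that
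\[
H(t)P(t)=\lambda(t)P(t),\qquad \lambda(t_0)=\lambda_0,\quad P(t_0)=P,\quad\lambda'(t_0)\ne0 .
\]
For real $t$ the operators $P(t)$ are orthogonal projections.
\end{thm}

\begin{remark*}
If $V(t)=tK$ with $K\ge0$, the first alternative means that $KP=0$, so that $\lambda_0$ and $P$ extend as constants. For isolated eigenvalues of finite multiplicity the theorem is contained in Rellich's \cite[Chapter VII]{Kato}.
\end{remark*}

\begin{lemma}\label{l:slope}
If $\lambda_0$ is a stable eigenvalue of $H(t_0)$ with eigenprojection $P$, then $PV'(t_0)P=\kappa P$ for a real $\kappa$. If $\kappa\ne0$, then $P$ has finite rank.
\end{lemma}

\begin{proof}
Take non-zero $\psi,\f\in\ran P$, and let $\lambda(t)$, $\psi(t)$ be given by stability. By \eqref{e:Green},
\[
\frac{\lambda(t)-\lambda_0}{t-t_0}\ip{\f}{\psi(t)}\longrightarrow\ip{V'(t_0)\f}{\psi}.
\]
The choice $\f=\psi$ shows that the difference quotient has a limit. Then the general case shows that $\psi$ is an eigenvector of $PV'(t_0)P$. Since $\psi$ is arbitrary, this operator is scalar on $\ran P$. It is also compact.
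\end{proof}

The next lemma is first order perturbation theory in an imaginary direction. It does not require a spectral gap.

\begin{lemma}\label{l:imag}
Let $\lambda$ be an eigenvalue of $H(t)$, $t\in J$, with eigenprojection $P$, and put $T=PV'(t)P$. Let $t_k\to t$, $\lambda_k\to\lambda$ and $0\ne y_k\to0$ be real sequences. Suppose that there are orthogonal projections $Q_k\to P$ with $H(t_k)Q_k=\lambda_kQ_k$. If $w_k\to w\notin\R\cup i\sigma(T)$ and $z_k=\lambda_k+y_kw_k$, then $H(t_k+iy_k)-z_k$ is invertible for large $k$, and
\[
y_k\bigl[(H(t_k+iy_k)-z_k)^{-1}-(H(t_k)-z_k)^{-1}\bigr]\longrightarrow w^{-1}+(iT-w)^{-1}
\]
in norm.
\end{lemma}

\begin{proof}
Put $R_k=(H(t_k)-z_k)^{-1}$, so that $y_kR_kQ_k=-Q_k/w_k$. Let $f$ be continuous, compactly supported and equal to $1$ near $\lambda$, with $0\le f\le1$. Then for $\f\in\cH$
\[
\limsup_k\|y_kR_k(I-Q_k)\f\|\le|\im w|^{-1}\|f(H(t))(I-P)\f\|,
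\]
and the right side tends to $0$ as the support of $f$ shrinks. Hence $y_kR_k\to-P/w$ strongly. The same argument applies to the adjoints.

Let $X_k=(V(t_k+iy_k)-V(t_k))R_k$. We have
\[
X_k=\frac{V(t_k+iy_k)-V(t_k)}{y_k}(H(t_k)-i)^{-1}\cdot\bigl(y_k+(z_k-i)y_kR_k\bigr).
\]
The first factor converges in norm to the compact operator $iV'(t)(H(t)-i)^{-1}$. So $X_k\to X=-iV'(t)P/w$ in norm. Since $X=XP$ and $I+PX=I-iT/w$ is invertible, $I+X$ is invertible. Now $H(t_k+iy_k)-z_k=(I+X_k)R_k^{-1}$, and the expression in the lemma equals $-y_kR_kX_k(I+X_k)^{-1}$. As $X$ is compact, this converges in norm to
\[
w^{-1}PX(I+X)^{-1}=-iw^{-1}T(w-iT)^{-1}=w^{-1}+(iT-w)^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Rellich}]
By Lemmas \ref{l:Baire} and \ref{l:slope} we may assume that $\lambda_0$ is stable, $PV'(t_0)P=\kappa P$ with $\kappa\ne0$, and $P$ has finite rank. Stability, applied to a basis of $\ran P$, gives numbers $\lambda(t)$ and orthogonal projections $Q(t)$, for real $t$ near $t_0$, with
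\[
H(t)Q(t)=\lambda(t)Q(t),\qquad\lambda(t)\to\lambda_0,\quad\|Q(t)-P\|\to0\quad\text{as }t\to t_0 .
\]
By \eqref{e:Green} the function $\lambda$ is Lipschitz near $t_0$.

Let $\mathfrak A=\{w:|\kappa|/3\le|w-i\kappa|\le|\kappa|/2\}$. Apply Lemma \ref{l:imag} at $t_0$, with $Q_k=Q(t_k)$. Since the sequences are arbitrary, the convergence is uniform for $w\in\mathfrak A$. So there is a disc $U$ about $t_0$ such that, for non-real $\zeta=t+iy\in U$, the annulus $\lambda(t)+y\mathfrak A$ lies in the resolvent set of $H(\zeta)$. Let $P(\zeta)$ be the Riesz projection of $H(\zeta)$ for the disc enclosed by this annulus. The resolvent of $H(t)$ is holomorphic in that disc, so integrating the formula of the lemma gives $P(\zeta)\to P$ as $\zeta\to t_0$. After shrinking $U$, the function $P(\zeta)$ is bounded in $U\setminus\R$. It is holomorphic there because $\lambda$ is continuous.

Now fix a real $t\in U$, and let $P_t$ be the full eigenprojection of $H(t)$ at $\lambda(t)$. Apply Lemma \ref{l:imag} with $t_k=t$ and $Q_k=P_t$. The operator $T_t=P_tV'(t)P_t$ is compact and self-adjoint, so some circle in $\mathfrak A$ with center $i\kappa$ misses $i\sigma(T_t)$. Integrate over this circle. As $y\to0$ \emph{from either side}, $P(t+iy)$ converges to one and the same spectral projection $P(t)$ of $T_t$, and $\ran P(t)\subset\ran P_t$.

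By dominated convergence, $\bar\partial P=0$ in $U$ in the sense of distributions. So $P(\zeta)$ is holomorphic in all of $U$. For a unit vector $\psi\in\ran P$ the formula $\lambda(\zeta)=\ip{P(\zeta)\psi}{H(\bar\zeta)\psi}/\ip{P(\zeta)\psi}{\psi}$ extends $\lambda$ holomorphically, and gives $\lambda'(t_0)=\kappa$. The identity $\ip{P(\zeta)\xi}{H(\bar\zeta)\f}=\lambda(\zeta)\ip{P(\zeta)\xi}{\f}$, with $\xi\in\cH$ and $\f\in\cD$, holds for real $\zeta$ and hence for all $\zeta$. Since $\ran P(\zeta)\subset\cD$, it means that $H(\zeta)P(\zeta)=\lambda(\zeta)P(\zeta)$.
\end{proof}

\subsection{Two consequences}
Let $K=B^*B$, where $B$ is bounded, $B(A-i)^{-1}$ is compact, and $\ran B^*$ is cyclic for $A$. Consider the operator-valued Herglotz function $M(z)=B(A-z)^{-1}B^*$.

\begin{cor}\label{c:criterion}
The following are equivalent.
\begin{enumerate}
\item For a non-meager set of $t$ the operator $A+tK$ has an eigenvalue in $\ess(A)$.
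\item There are an open interval $I\subset\ess(A)$, and a scalar function $\nu$ and a vector function $e$, holomorphic and zero-free near $I$, such that $\nu$ is real on $I$ and $M(z)e(z)=\nu(z)e(z)$ for $\im z>0$.
\end{enumerate}
\end{cor}

In rank one, (ii) would make $M$ holomorphic and real on $I$, which is impossible. So we recover the theorem of \cite{G94,DMS}.

\begin{proof}
Assume (i). By cyclicity no eigenvector of $A+tK$ lies in $\ker B$. Theorem \ref{t:Rellich} and Lemma \ref{l:Baire} give a point $t_0\ne0$ and a holomorphic eigenpair $\lambda(t),\psi(t)$ near it, with $\lambda'\ne0$ and $\lambda(t)\in\ess(A)$ for real $t$. Let $t(z)$ be the inverse of $\lambda$. Then $e(z)=B\psi(t(z))$ and $\nu(z)=-1/t(z)$ satisfy (ii).

Assume (ii), and put $\psi_z=(A-z)^{-1}B^*e(z)$. Then $B\psi_z=\nu(z)e(z)\ne0$ and $\|\psi_z\|^2\im z=\|e(z)\|^2\im\nu(z)$. So $\nu$ is not constant, and $\psi_{x+iy}$ is bounded as $y\downarrow0$, for $x\in I$. A weak limit $\psi$ satisfies $B\psi=\nu(x)e(x)\ne0$ and $(A-K/\nu(x))\psi=x\psi$. The numbers $-1/\nu(x)$ fill an interval.
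\end{proof}

From now on, a \emph{bump} is a bounded compactly supported function $u\ge0$ on $\R^d$ that is bounded away from $0$ on some ball. By unique continuation, $u\psi\ne0$ for every eigenfunction $\psi$ of a Schr\"odinger operator with bounded potential.

\begin{cor}\label{c:decay}
Let $W$ be any bounded real function on $\R^d$ and $u$ a bump. For generic $t$ every eigenfunction $\psi$ of $-\Delta+W+tu$ satisfies $e^{\gamma|x|}\psi\in L^2$ for some $\gamma>0$.
\end{cor}

\begin{proof}
Put $\psi(t)=P(t)\psi$ with $P(t)$ as in Theorem \ref{t:Rellich}. If $\lambda(t)\notin\R$, then $\psi(t)=-t(-\Delta+W-\lambda(t))^{-1}u\psi(t)$. Let $\chi_x$ be the indicator of the unit cube centered at $x$. On a closed arc of a small circle about $t_0$, the Combes--Thomas estimate \cite{CT} gives $\|\chi_x\psi(t)\|\le Ce^{-\gamma_0|x|}$. The function $\log\|\chi_x\psi(t)\|$ is subharmonic in $t$ and uniformly bounded above. The sub-mean value inequality at $t_0$ finishes the proof.
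\end{proof}

\subsection{Examples}\label{s:examples}
\emph{Embedded branches do occur.} On $\R^2$ let $W(x)=v(x_2)$, where $v$ is even, bounded and compactly supported, and $-d^2/dx_2^2+v$ has lowest eigenvalues $e_1<e_2<0$. Let $u$ be a bump that is even in $x_2$. On functions odd in $x_2$ the essential spectrum starts at $e_2$, and for every $t<0$ the term $tu$ creates an eigenvalue below $e_2$. For small $|t|$ it is embedded in $[e_1,\infty)$.

\emph{Compactness is needed.} Let $-d^2/dx^2+W$ be the Wigner--von Neumann operator \cite{RS}, whose eigenfunction $\psi$ decays only like a power. Adding $-2it\,d/dx$ shifts the eigenvalue by $-t^2$ and turns the eigenfunction into $e^{-itx}\psi$. The eigenprojection is nowhere analytic in $t$.

\emph{The first alternative is needed.} Let $Df(x)=xf(x)-\int_0^xf$ on $L^2(0,1)$ be the operator of Kalisch \cite{Kal}. For $0<t<1$ the kernel of $D-t$ is spanned by the indicator of $(t,1)$. If $C$ is compact and injective, then
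\[
H(t)=\begin{pmatrix}0&(D-t)^*C^*\\ C(D-t)&0\end{pmatrix}
\]
has the eigenvalue $0$ for all such $t$, and its eigenprojection has no analytic continuation.

\section{Generic disorder in the lattice Anderson model}\label{s:lattice}

Let $\omega_x$, $x\in\Z^d$, $d\ge1$, be bounded independent random variables with a common absolutely continuous law. On $\ell^2(\Z^d)$ consider
\[
(H_{g,\omega}\psi)(x)=\sum_{|y-x|=1}\psi(y)+g\omega_x\psi(x).
\]
Configurations $\omega$ belong to a compact product space $[-M,M]^{\Z^d}$, and $\PP$ denotes their law.

\begin{thm}\label{t:lattice}
Almost surely, the set of $g\in\R$ for which $H_{g,\omega}$ has an eigenvalue is meager.
\end{thm}

\begin{remark*}
Suppose that the density is bounded. For each fixed $g$ the spectrum is almost surely pure point if $|g|$ is large \cite{AM}, or if $d=1$ and $g\ne0$ \cite{KS}. By the result of \cite{S95} quoted in Section \ref{s:prelim}, almost every sample therefore has purely singular continuous spectrum for generic $g$ in this range.
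\end{remark*}

We begin with a non-crossing rule.

\begin{lemma}\label{l:nocross}
Fix $n\ne0$ and a bounded real potential on $\Z^d\setminus\{0,n\}$. Let $X\subset\R$ be compact. Suppose that for each $E\in X$ real values of the potential at $0$ and $n$ can be chosen so that $E$ has two eigenvectors with linearly independent restrictions to $\{0,n\}$. Then $X$ has measure zero.
\end{lemma}

\begin{proof}
Let $\sigma$ be the diagonal matrix of the two values, and let $K_\sigma(z)$ be the $2\times2$ block of the resolvent on $\{0,n\}$. It is invertible for $\im z>0$, and $K_\sigma(z)^{-1}=K_0(z)^{-1}+\sigma$. So the off-diagonal entry $c(z)$ of $K_\sigma(z)^{-1}$ does not depend on $\sigma$.

For $E\in X$ and the corresponding $\sigma$, the matrix $(E-z)K_\sigma(z)$ has an invertible non-tangential limit at $E$, namely the atom of the matrix spectral measure (cf.\ \cite[Theorem 3.1]{LMT}). Hence $c$ has non-tangential limit $0$ on $X$. But $c\not\equiv0$: in the expansion at infinity of the off-diagonal entry of $-K_0(z)$, the leading coefficient is the number of shortest paths from $0$ to $n$. Apply Theorem \ref{t:Privalov}(i).
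\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
Suppose that the theorem fails. Use Lemma \ref{l:Baire}, countable additivity and translation invariance. We obtain a compact interval $J\not\ni0$ of positive length and a real finitely supported $f$ with $f(0)=1$, such that
\[
\cA=\{\omega:\ H_{g,\omega}\text{ has an eigenvector within }\tfrac1{10}\text{ of }f\text{ for all }g\in J\}
\]
has positive probability. These eigenvectors can be taken real. Any two vectors within $1/10$ of $f$ have inner product at least $3/4$, so the eigenvalue $\lambda(g,\omega)$ is uniquely determined. By \eqref{e:closed}, $\cA$ is closed and $\lambda$ is continuous on $J\times\cA$. Replace $\cA$ by the support of the restriction of $\PP$ to it.

\emph{Step 1. Some of the curves $\lambda(\cdot,\omega)$ cross.} We claim that $\lambda(\cdot,\omega^+)-\lambda(\cdot,\omega^-)$ takes both signs on $J$ for some $\omega^\pm\in\cA$. Assume not.

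For each $g\ne0$ the eigenvalues are almost surely simple \cite{JL}. So we can fix $\omega\in\cA$ with three properties: its coordinates are distinct; the eigenvalues of $H_{g,\omega}$ are simple for all rational $g\in J$; and for each $x\ne0$, the point $(\omega_0,\omega_x)$ is a Lebesgue density point of the corresponding planar section of $\cA$.

For rational $g$ let $\psi_g$ be a real unit eigenvector for $\lambda(g,\omega)$. Let $\wt\omega\to\omega$ within one planar section. Every weak limit of the associated eigenvectors is a non-zero multiple of $\psi_g$, so \eqref{e:Green} gives
\begin{multline*}
\lambda(g,\wt\omega)-\lambda(g,\omega)\\
=g(\wt\omega_0-\omega_0)\psi_g(0)^2+g(\wt\omega_x-\omega_x)\psi_g(x)^2+o(|\wt\omega-\omega|).
\end{multline*}
A density point can be approached from every direction. So, by our assumption, these linear forms are proportional for different $g$. Thus $|\psi_g(x)/\psi_g(0)|$ is independent of $g$, for every $x$.

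At a site where $\psi_g(x)\ne0$, the number $\lambda(g,\omega)-g\omega_x=\sum_{|y-x|=1}\psi_g(y)/\psi_g(x)$ therefore takes only finitely many values. This applies to $0$, and to some $x\ne0$, because an eigenvector cannot be supported at one site. So $g(\omega_0-\omega_x)$ takes finitely many values as $g$ runs over the rationals in $J$. This is absurd, and the claim follows.

\emph{Step 2. Crossings in one sample.} By continuity there are closed sets $\cA^\pm\subset\cA$ of positive probability such that every curve from $\cA^+$ meets every curve from $\cA^-$. Let $\cA^-_n$ be the translate of $\cA^-$ centered at $n$. Since $\PP$ is mixing, we can fix $n$ so large that $f(\pm n)=0$ and $\PP(\cA^+\cap\cA_n^-)>0$. Fix the coordinates outside $\{0,n\}$ so that the section $S\subset\R^2$ of $\cA^+\cap\cA_n^-$ has positive area.

For each $(\omega_0,\omega_n)\in S$ there are $g\in J$ and $E$ such that $\ker(H_{g,\omega}-E)$ contains vectors $\psi$ and $\f$ within $1/10$ of $f$ and of $f(\cdot-n)$. The set $Y$ of all such pairs $(g,E)$ is compact. By Lemma \ref{l:nocross} and Fubini's theorem it has zero area.

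On the other hand, compare two such quadruples $(g,E,\omega_0,\omega_n)$, and put $s=g\omega_0$, $t=g\omega_n$. By \eqref{e:Green},
\[
|(s-\wt s)\psi(0)\wt\psi(0)+(t-\wt t)\psi(n)\wt\psi(n)|\le C(|E-\wt E|+|g-\wt g|).
\]
Here $\psi(0)\wt\psi(0)\ge0.81$ and $|\psi(n)\wt\psi(n)|\le0.01$. The same holds for $\f$, with the two sites exchanged. So $s$ and $t$, and with them $\omega_0$ and $\omega_n$, are Lipschitz functions of $(g,E)\in Y$. Thus $S$ is a Lipschitz image of $Y$ and has zero area, a contradiction.
\end{proof}

\section{Instability of localization in the continuum}\label{s:continuum}

Let $d\ge2$, let $u$ be a bump, and put $u_k=u(\cdot-k)$. On $L^2(\R^d)$ consider
\[
H_\omega=-\Delta+\sum_{k\in\Z^d}\omega_ku_k,\qquad\omega\in\Omega=[-M,M]^{\Z^d},
\]
where the $\omega_k$ are independent with a common density. Let $H_\omega(t)$ be the operator obtained by replacing $\omega_0$ with $t$.

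\begin{thm}\label{t:continuum}
Let the density be positive almost everywhere on an open interval $J$. Then almost surely, for generic $t\in J$, the operator $H_\omega(t)$ has no eigenvalues.
\end{thm}

\begin{remark*}
Let $H_\omega$ almost surely have dense pure point spectrum in an open interval, as it does near the bottom of the spectrum under standard assumptions \cite{CH}. By Fubini's theorem, Weyl's theorem and \cite{S95}, almost surely, for generic $t\in J$, this interval is filled with purely singular continuous spectrum of $H_\omega(t)$.
\end{remark*}

Define $B_n\psi=u^{1/2}\psi(\cdot+n)$ and $B=B_0$, so that $B_n^*B_n=u_n$. For $z\notin\R$ and $f\in C_c(\R)$ the operators $B(H_\omega-z)^{-1}$ and $Bf(H_\omega)$ are compact. The potential depends strongly continuously on $\omega$ in the product topology, so by the resolvent identity both operators depend on $\omega$ continuously in norm. Since $\Omega$ is compact and $B_n\to0$ strongly,
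\begin{equation}\label{e:offdiag}
\sup_\omega\|B(H_\omega-z)^{-1}B_n^*\|\to0\qquad\text{as }|n|\to\infty .
\end{equation}

The two lemmas that follow will replace Lemma \ref{l:nocross}.

\subsection{Reduction to a finite matrix}\label{s:reduction}
Fix $n$ and the configuration $\omega'$ outside $\{0,n\}$. For $t=(t_0,t_n)\in\C^2$ let $H_t$ be the operator with couplings $t_0$ and $t_n$ at these sites. We use the maximum norm on $\C^2$, identify a scalar $w$ with $(w,w)$, and let $t$ act diagonally on $L^2\oplus L^2$. Put
\[
\bB\psi=(B_0\psi,B_n\psi),\qquad K_t(z)=\bB(H_t-z)^{-1}\bB^* .
\]
Let $\Pi$ be an orthogonal projection of finite rank $m\ge1$ in $L^2$, and $\bPi=\Pi\oplus\Pi$. For $z\notin\R$, $r\in\R^2$ and $w\in\C\setminus\{0\}$, we call $(r,w)$ \emph{$\delta$-admissible at $z$} if $\|wK_r(z)-\bPi\|\le\delta$.

\begin{lemma}\label{l:reduction}
There are absolute constants $\delta_0,C>0$ with the following property. If $(r,w)$ is $\delta$-admissible at $z$ and $\delta\le\delta_0$, then on the bidisc $|t-r+w|<|w|/2$ there is a holomorphic function $F$, with values in the operators on $\ran\bPi$, such that
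\begin{enumerate}
\item $\|F(t)-(t-r+w)\|\le C\delta|w|$;
\item $\bPi\bB$ maps $\ker(H_t-z)$ bijectively onto $\ker F(t)$, and if these kernels are trivial, then $F(t)^{-1}=\bPi K_t(z)\bPi$;
\item there is exactly one $\tau$ with $|\tau-r+w|\le|w|/4$ at which both diagonal blocks of $F$ have trace zero, and $|\tau-r+w|\le C\delta|w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=t-r$, $K=K_r(z)$ and $H^\flat=H_r+\bB^*\sigma(I-\bPi)\bB$. Since $\|\sigma(I-\bPi)K\|\le3\delta/2$, the operator $H^\flat-z$ is invertible. On $\ran\bPi$ we have
\begin{align*}
G^\flat&:=\bPi\bB(H^\flat-z)^{-1}\bB^*\bPi\\
&=\bPi K\bigl(I+\sigma(I-\bPi)K\bigr)^{-1}\bPi=w^{-1}(I+O(\delta)).
\end{align*}
Define $F=(G^\flat)^{-1}+\sigma$. Then (i) is clear. Statement (ii) is the usual formula for the finite rank perturbation $H_t=H^\flat+\bB^*\sigma\bPi\bB$; the inverse of the bijection is $e\mapsto-(H^\flat-z)^{-1}\bB^*\sigma e$.

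Finally, the map $t\mapsto t-m^{-1}(\tr F_{00}(t),\tr F_{nn}(t))$ differs from the constant $r-w$ by at most $C\delta|w|$. By the Cauchy estimates it is a contraction of the smaller bidisc, which gives (iii).
\end{proof}

The same proof gives (i) and (ii) for one site instead of two. We put
\[
c(z,\omega')=F(\tau).
\]
By (i), $F$ is invertible on a dense open set. So by (ii) the functions $F$ built from two admissible pairs agree where both are defined. If $|w|/2\le|w'|\le2|w|$, and if $\delta$ and $|(r-w)-(r'-w')|/|w|$ are small enough, then by (iii) the pairs $(r,w)$ and $(r',w')$ give the same $\tau$ and the same $c$. By the implicit function theorem, $c$ is holomorphic in $z$, continuous in $\omega'$, and real-analytic in any finite set of coordinates of $\omega'$.

\subsection{Two distant wells}
We now show that tunneling between two distant wells in free space does not vanish. Let $W$ be real, bounded and compactly supported, and let $z\notin\R$. For $\tau\in\C$ put
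\[
U_\tau=W+\tau u,\qquad\cN_\tau=\ker(-\Delta+U_\tau-z).
\]

\begin{lemma}\label{l:wells}
Let $D\subset\C$ be compact, and let $\Pi B$ be injective on $\cN_\tau$ for all $\tau\in D$. Then there are arbitrarily large $n\in\Z^d$ such that for no $\tau_0,\tau_n\in D$ does $\bPi\bB$ map
\begin{equation}\label{e:twowell}
\ker\bigl(-\Delta+U_{\tau_0}+U_{\tau_n}(\cdot-n)-z\bigr)
\end{equation}
onto $\ran\bPi$.
\end{lemma}

\begin{proof}
Let $\mu=\sqrt{-z}$, $\re\mu>0$. The kernel $\sg(x-y)$ of $(-\Delta-z)^{-1}$ is symmetric, and $\sg(x)\sim C_z|x|^{-(d-1)/2}e^{-\mu|x|}$ at infinity, with $C_z\ne0$. Let $\mathfrak B$ be a ball containing the supports of $W$ and $u$, and let $G$ be the compact operator on $L^2(\mathfrak B)$ with this kernel. Restriction to $\mathfrak B$ identifies $\cN_\tau$ with $\ker(I+GU_\tau)$. By compactness and the injectivity assumption,
\begin{equation}\label{e:apriori}
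\|p\|\le C\bigl(\|p+GU_\tau p\|+\|\Pi Bp\|\bigr),\qquad p\in L^2(\mathfrak B),\ \tau\in D .
\end{equation}

For $\psi\in\cN_\tau$ and a unit vector $\theta$ put $a(\psi,\theta)=\int e^{\mu\theta\cdot y}U_\tau(y)\psi(y)\,dy$. If $\psi\ne0$, then $a(\psi,\cdot)\not\equiv0$. This is Rellich's lemma, and we recall the reason. By expansion in spherical harmonics, superpositions of the functions $e^{\mu\theta\cdot y}$ approximate on $\mathfrak B$ every solution of $(-\Delta-z)v=0$ in a larger ball, in particular $\sg(x-\cdot)$ for large $|x|$. So if $a(\psi,\cdot)\equiv0$, then $\psi=-\sg*(U_\tau\psi)$ vanishes near infinity, and $\psi=0$ by unique continuation.

The function $a(\psi,\cdot)$ is real-analytic on the sphere, and $\cN_\tau\ne\{0\}$ for at most countably many $\tau$. So we can fix $\theta$ such that neither $a(\cdot,\theta)$ nor $a(\cdot,-\theta)$ vanishes identically on any non-trivial $\cN_\tau$.

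Suppose that the lemma fails. Let $|n|\to\infty$ with $n/|n|\to\theta$, and pass to a subsequence along which $\tau_0\to\alpha$ and $\tau_n\to\beta$. Given $e\in\ran\Pi$, choose $\Psi$ in \eqref{e:twowell} with $\bPi\bB\Psi=(0,e)$. Let $p$ and $q$ be the restrictions of $\Psi$ and $\Psi(\cdot+n)$ to $\mathfrak B$. Since $\sg(n+y)/\sg(n)\to e^{-\mu\theta\cdot y}$ locally uniformly, the integral equation for $\Psi$ reads
\begin{align*}
p+GU_{\tau_0}p&=-\sg(n)\Bigl(e^{\mu\theta\cdot x}\int e^{-\mu\theta\cdot y}U_{\tau_n}(y)q(y)\,dy+o(\|q\|)\Bigr),\\
q+GU_{\tau_n}q&=O(|\sg(n)|\,\|p\|).
\end{align*}
By \eqref{e:apriori}, $q$ and $p/\sg(n)$ are bounded. Since $G$ is compact, they converge along a subsequence, say to $q_e$ and $\Phi$. Here $q_e\in\cN_\beta$ and $\Pi Bq_e=e$. By injectivity, the vectors $q_e$ make up all of $\cN_\beta$, which is non-trivial. By symmetry, $\cN_\alpha$ is non-trivial too.

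The first equation becomes $\Phi+GU_\alpha\Phi=-a(q_e,-\theta)e^{\mu\theta\cdot x}$. Multiply it by $U_\alpha\psi$, where $\psi\in\cN_\alpha$, and integrate. The left side gives $\int U_\alpha\Phi\,(\psi+GU_\alpha\psi)=0$. So $a(q_e,-\theta)\,a(\psi,\theta)=0$ for all $e$ and $\psi$, contrary to the choice of $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:continuum}}
\emph{Step 1. A base point.} Let $\cS$ be the set of triples $(\omega,\lambda,P)$ such that $\omega_0\in J$, $\lambda$ is a stable eigenvalue of the family $H_\omega(\cdot)$ at $\omega_0$, and $P$ is its eigenprojection. By Lemma \ref{l:slope} and unique continuation, $PuP$ is a positive multiple of $P$, and $P$ has finite rank. So $\cS$ is a separable metric space, with the operator norm used for $P$.

By Lemma \ref{l:Baire} it suffices to show that the projection of $\cS$ to the coordinates $(\omega_k)_{k\ne0}$ is a null set. Suppose it is not. By the Lindel\"of property there is $(\omega^\circ,\lambda^\circ,P^\circ)\in\cS$ such that no neighborhood of it in $\cS$ has a null projection.

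Let $\psi_1^\circ,\dots,\psi_m^\circ$ be an orthonormal basis of $\ran P^\circ$, and write $P^\circ uP^\circ=\kappa P^\circ$, $\kappa>0$. Then $BP^\circ B^*=\kappa\Pi$ for an orthogonal projection $\Pi$ of rank $m$. Below, $C$ depends only on $u$, $m$ and $\kappa$, and $\e>0$ is fixed and small in terms of these.

\emph{Step 2. Choice of scales.} Take $f\in C_c(\R)$, $0\le f\le1$, equal to $1$ near $\lambda^\circ$, with support so small that $\|Bf(H_{\omega^\circ})(I-P^\circ)\|\le\e$. Then take $h>0$ so small that
\[
1-f(x)^2\le\e|x-z|/h\qquad\text{for }x\in\R,\ |z-\lambda^\circ|\le5h .
\]
Let $\Gamma_E$ be the triangles of Theorem \ref{t:Privalov}. Suppose that $H$ is self-adjoint, $|E-\lambda^\circ|\le\e h$, and $Q$ is an orthogonal projection with $HQ=EQ$. Split the resolvent by means of $I=Q+f(H)^2(I-Q)+(I-f(H)^2)$. For every bounded $S$ and $z\in\Gamma_E$ this gives
\begin{multline}\label{e:cone}
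\|(E-z)S(H-z)^{-1}S^*-SQS^*\|\\
\le2\|Sf(H)(I-Q)\|^2+3\e\|S\|^2 .
\end{multline}

Put $z^\circ=\lambda^\circ+ih$ and $w^\circ=(\lambda^\circ-z^\circ)/\kappa$. By \eqref{e:cone} for $H_{\omega^\circ}$ and by continuity, there are a finite set $\Lambda\ni0$ and $0<\eta\le\e h$ such that every configuration in
\[
\cU=\{\omega\in\Omega:|\omega_k-\omega_k^\circ|\le\eta\text{ for }k\in\Lambda\}
\]
satisfies
\begin{equation}\label{e:nbhd}
\|Bf(H_\omega)(I-P^\circ)\|\le2\e,\qquad\|w^\circ B(H_\omega-z^\circ)^{-1}B^*-\Pi\|\le C\e .
\end{equation}

Call $\omega$ \emph{marked, with energy $E$}, if $\omega\in\cU$, $|E-\lambda^\circ|\le\e h$, and $\ker(H_\omega-E)$ contains vectors within $\e$ of $\psi_1^\circ,\dots,\psi_m^\circ$. The energy is unique. By \eqref{e:closed} the marked configurations form a closed set, on which the energy is continuous. Let $|n|$ be large. If two marked configurations differ only at $0$ and $n$, then \eqref{e:Green} gives
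\begin{equation}\label{e:Lip}
|E-\wt E-\kappa(\omega_0-\wt\omega_0)|\le C\e\bigl(|\omega_0-\wt\omega_0|+|\omega_n-\wt\omega_n|\bigr).
\end{equation}

By Step 1 and the definition of stability, there is a closed rational interval $J_0\subset J$ such that the closed event
\[
\cA=\{\omega:\ \omega\text{ is marked whenever }\omega_0\text{ is replaced by a point of }J_0\}
\]
has positive probability. Shrink $\cA$, keeping it closed, independent of $\omega_0$ and of positive probability, so that the energy at the midpoint of $J_0$ always lies in one closed interval $I_0$ of length $\kappa|J_0|/10$. By \eqref{e:Lip}, for $\omega\in\cA$ each $E\in I_0$ is the energy for exactly one value of $\omega_0$ in $J_0$. This value is within $|J_0|/5$ of the midpoint.

\emph{Step 3. Crossings.} Let $\cA_n$ be the translate of $\cA$ centered at $n$, and write $\omega=(\omega',\omega_0,\omega_n)$. Consider the closed sets
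\[
S_n(\omega')=\{\omega_n\in J_0:\omega\in\cA\},\qquad S_0(\omega')=\{\omega_0\in J_0:\omega\in\cA_n\}.
\]
We claim that for all large $|n|$, with positive probability,
\begin{equation}\label{e:full}
|J_0\setminus S_0(\omega')|+|J_0\setminus S_n(\omega')|<|J_0|/40 .
\end{equation}
Indeed, for a small $\gamma>0$ choose an event $\cA'$, depending on finitely many coordinates other than $\omega_0$, with $\PP(\cA\triangle\cA')<\gamma^2$. For large $|n|$ the events $\cA'$ and $\cA_n'$ are independent and depend only on $\omega'$. By Chebyshev's inequality, with probability at least $(\PP(\cA)-\gamma^2)^2-2\gamma>0$ both $\PP(\cA\mid\omega')$ and $\PP(\cA_n\mid\omega')$ are at least $1-\gamma$. Since the density is positive almost everywhere on $J_0$, this gives \eqref{e:full} for small $\gamma$.

Fix $\omega'$ satisfying \eqref{e:full}. For $E\in I_0$ and $\omega_n=s\in S_n$, let $b_0(E,s)$ be the value of $\omega_0$ with energy $E$. By \eqref{e:Lip},
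\[
|b_0(E,s)-b_0(\wt E,\wt s)-(E-\wt E)/\kappa|\le C\e(|E-\wt E|+|s-\wt s|).
\]
The formula $\min_{s'\in S_n}\bigl(b_0(E,s')+C\e|s-s'|\bigr)$ extends $b_0$ to all $s\in J_0$. The extension has values in $J_0$ and satisfies the same inequality. Define $b_n$ symmetrically. By the contraction principle, the equations $r_0=b_0(E,r_n)$, $r_n=b_n(E,r_0)$ have a unique solution $r(E)\in J_0^2$, and
\begin{equation}\label{e:curve}
|r(E)-r(\wt E)-(E-\wt E)/\kappa|\le C\e|E-\wt E| .
\end{equation}
Both components of $r$ increase with slope at least $1/(2\kappa)$. So by \eqref{e:full} the compact set
\[
X=\{E\in I_0:r_0(E)\in S_0,\ r_n(E)\in S_n\}
\]
has measure at least $|I_0|/2$. For $E\in X$ the configuration $(\omega',r(E))$ is marked, and so is its translate taking $n$ to $0$, \emph{both with the same energy $E$}.

\emph{Step 4. Passage to a complex energy.} Let $E\in X$ and $H=H_{r(E)}$. Let $Q$ be the projection onto the span of the $2m$ eigenvectors just found. They are within $\e$ of the vectors $\psi_j^\circ$ and $\psi_j^\circ(\cdot-n)$. So for large $|n|$ we have $\|\bB Q\bB^*-\kappa\bPi\|\le C\e$, and by \eqref{e:nbhd} also $\|\bB f(H)(I-Q)\|\le C\e$. By \eqref{e:cone}, the pair $(r(E),(E-z)/\kappa)$ is $C\e$-admissible at every $z\in\Gamma_E$.

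If $z\in\Gamma_E\cap\Gamma_{\wt E}$, then by \eqref{e:curve} the centers of the two bidiscs differ by at most $C\e\im z$. By Section \ref{s:reduction}, $c(z,\omega')$ is therefore a single holomorphic function on $\bigcup_{E\in X}\Gamma_E$. Lemma \ref{l:reduction} gives $\|c(z,\omega')\|\le C\im z$. By Theorem \ref{t:Privalov}(ii) it vanishes identically. In particular,
\begin{equation}\label{e:czero}
c(z^\circ,\omega')=0 .
\end{equation}

\emph{Step 5. Removal of the environment.} Let $r^\circ=(\omega_0^\circ,\omega_0^\circ)$. Let $\cC_n$ be the set of $\omega'$ such that $(\omega',r^\circ)$ and its translate taking $n$ to $0$ both belong to $\cU$. For large $|n|$ it is a product of non-degenerate intervals, and the coordinates outside $\Lambda\cup(\Lambda+n)$ range over $[-M,M]$.

By \eqref{e:nbhd} and \eqref{e:offdiag}, for large $|n|$ the pair $(r^\circ,w^\circ)$ is $C\e$-admissible at $z^\circ$ for \emph{every} $\omega'\in\cC_n$. This defines $c(z^\circ,\cdot)$ on $\cC_n$. The configurations of Step 3 belong to $\cC_n$. For them the definition agrees with that of Step 4, because $|r(E)-r^\circ|\le\e h$ and $|E-\lambda^\circ|\le\e h$. So by \eqref{e:czero} the zero set of $c(z^\circ,\cdot)$ has positive probability.

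By Fubini's theorem, almost every point of this zero set has the following property: every finite-dimensional coordinate section of the set through that point has positive Lebesgue measure. By analyticity, $c(z^\circ,\cdot)$ vanishes on the corresponding sections of $\cC_n$. Their union is dense, so $c(z^\circ,\cdot)=0$ on all of $\cC_n$.

Now take $\omega'$ equal to $\omega^\circ$ on $\Lambda\setminus\{0\}$, to its translate on $(\Lambda+n)\setminus\{n\}$, and to $0$ elsewhere. We are in the setting of Lemma \ref{l:wells}, with
\[
W=\sum_{k\in\Lambda\setminus\{0\}}\omega_k^\circ u_k,\qquad z=z^\circ,\qquad D=\{\tau:|\tau-\omega_0^\circ+w^\circ|\le|w^\circ|/4\}.
\]
Its injectivity assumption follows from \eqref{e:nbhd} and the one-site version of Lemma \ref{l:reduction}(ii). For every large $n$ we have found $\tau\in D^2$ with $F(\tau)=0$. By Lemma \ref{l:reduction}(ii), $\bPi\bB$ then maps \eqref{e:twowell} onto $\ran\bPi$. This contradicts Lemma \ref{l:wells} and proves the theorem.\hfill\qed

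\end{document}
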